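\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CoInd}{\operatorname{CoInd}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lax}{\operatorname{lax}}
\newcommand{\oplax}{\operatorname{oplax}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lMod}[1]{#1\text{-}\mathbf{Mod}}
\newcommand{\lYD}[1]{{}^{#1}_{#1}\mathbf{YD}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
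\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Induction along Frobenius extensions is Frobenius monoidal]
{A short proof that induction along a Frobenius extension of Hopf algebras
is Frobenius monoidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flake, Laugwitz, and Posur proved that induction along a Frobenius extension of
Hopf algebras of right integral type is a Frobenius monoidal functor. We give a
short proof from the definitions which applies to every Frobenius extension. It
rests on taking invariants in the tensor identity for spaces of linear maps, and
uses no freeness, faithful flatness, or normal basis theorem. It also shows that
the hypothesis of right integral type always holds. The same formulas give a
direct proof of their second main theorem, on Yetter--Drinfeld modules.
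\end{abstract}

\maketitle

\section{Introduction}

For a Hopf subalgebra $K$ of a Hopf algebra $H$ over a field $\Bbbk$,
restriction of modules has adjoints on both sides,
\[
\Ind_K^H=H\otimes_K(-)\quad\dashv\quad\Res_K^H\quad\dashv\quad
\CoInd_K^H=\Hom_K(H,-).
\]
One calls $K\subset H$ a \emph{Frobenius extension} if the two adjoints are
isomorphic. Since restriction preserves tensor products, $\Ind_K^H$ is oplax
monoidal, and each isomorphism $\Ind_K^H\cong\CoInd_K^H$ makes it lax monoidal
as well. The problem is to choose the isomorphism so that the two structures
satisfy the Frobenius relations.

\begin{introtheorem}[See Theorem~\ref{thm:main}]\label{thm:A}
For every Frobenius extension $K\subset H$ of Hopf algebras,
$\Ind_K^H\colon\lMod{K}\to\lMod{H}$ is a Frobenius monoidal functor. It
preserves finite-dimensional modules.
\end{introtheorem}

This is the main theorem of Flake, Laugwitz, and Posur \cite[Theorem~4.2]{FLP},
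without their hypothesis that the extension is of \emph{right integral type}. In
particular, it covers finite-dimensional and pointed $H$. The monoidal
structures are the ones used in \cite{FLP}, and the omitted hypothesis turns out
to be a consequence of the Frobenius property (Corollary~\ref{cor:integral}).

The proof in \cite{FLP} has three stages. First, the extension is shown to be of
right integral type, using results on normal bases and faithful flatness
\cite{Sch,FMS}. Second, Schneider's theorem on Hopf--Galois extensions
\cite{Sch,FMS} supplies a Frobenius morphism $\tr\colon H\to K$ that is right
$H$-colinear. Third, the Frobenius relations are deduced from the theory of
ambiadjunctions of module categories in \cite{FLP3}.

Here the first two stages are replaced by one observation. Write $F=\Ind_K^H$.
If $F$ is right adjoint to restriction, then the $K$-invariants of a module $U$
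correspond to the $H$-invariants of $FU$. For $U=\Hom_\Bbbk(W,V)$, this and the
tensor identity give
\[
\Hom_K(W,V)=\Hom_\Bbbk(W,V)^K\cong\bigl(F\Hom_\Bbbk(W,V)\bigr)^H
\cong\Hom_\Bbbk(W,FV)^H=\Hom_H(W,FV).
\]
The composite is a \emph{new} adjunction, and its counit is colinear by the
antipode axiom. The third stage is replaced by a check on module generators.
No result about Hopf algebras is quoted in this proof.

The formulas used for that check also prove the second main theorem of
\cite{FLP}. The only further input is the Larson--Sweedler theorem on integrals.

\begin{introtheorem}[{\cite[Theorem~4.21]{FLP}; see Theorem~\ref{thm:YD}}]
\label{thm:B}
If $K\subset H$ is a Frobenius extension, $H$ is finite-dimensional, and $K^*$
and $H^*$ are unimodular, then induction lifts to a braided Frobenius monoidal
functor $\cZ(\Ind_K^H)\colon\lYD{K}\to\lYD{H}$.
\end{introtheorem}

The closest categorical result we know is due to Jaklitsch and Yadav \cite{JY}:
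for a tensor functor between finite tensor categories with isomorphic adjoints,
the right adjoint is Frobenius monoidal provided it is exact and faithful. They
also give a criterion for finite-dimensional Hopf algebras that is sharper than
Theorem~\ref{thm:B}. Their work draws on Shimizu's relative modular object
\cite{Shi}, and its setting excludes infinite-dimensional $H$. Earlier criteria
of Balan \cite{Bal} and Yadav \cite{Yad} require (co)monadicity conditions and a
Frobenius algebra structure on the image of the tensor unit.

The ingredients below have well-known precedents. Lemma~\ref{lem:untwist} is the
classical tensor identity. The map \eqref{eq:Phi} is a version of the relative
trace for groups \cite{Hig} and of the Wirthm\"uller comparison map of
\cite[Section~4]{FHM}, see also \cite{Bal}. Recovering an adjunction from
internal Hom objects is likewise discussed in \cite{FHM}. For
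finite-dimensional $H$, the element $\Lambda$ of Theorem~\ref{thm:colinear} and
the associated dual bases are known, see \cite{LS,FMS} and
\cite[Section~2]{Kad}. The statements of Propositions~\ref{prop:Frob}
and~\ref{prop:YD}, and the uniqueness in Corollary~\ref{cor:integral}, come from
\cite{FLP3}; we prove them directly. What we add is the construction in
Theorem~\ref{thm:colinear}, which turns any adjunction into a colinear one, and
the short verifications in Section~\ref{sec:main}.

Section~\ref{sec:prelim} contains the definitions, Section~\ref{sec:ext}
constructs the colinear Frobenius morphism, and Section~\ref{sec:main} proves
the two theorems.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation. As in \cite{FLP}, antipodes are invertible and
modules are left modules of arbitrary dimension.

\subsection{Modules and induction}

We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, $\varepsilon$, and $S$ for the
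coproduct, counit, and antipode. The invariants of an $H$-module $W$ are
$W^H=\{w\mid hw=\varepsilon(h)w \text{ for all } h\in H\}$. For $H$-modules
$W,W'$, let $[W,W']$ be the space $\Hom_\Bbbk(W,W')$ with the action
\[
(h\cdot f)(w)=h_{(1)}f(S(h_{(2)})w).
\]
Then $[W,W']^H=\Hom_H(W,W')$. Indeed, $H$-linear maps are invariant by the
antipode axiom, and an invariant $f$ satisfies
$hf(w)=(h_{(1)}\cdot f)(h_{(2)}w)=f(hw)$. The same notation applies to $K$.

We put $F=\Ind_K^H$ and omit restriction from the notation. The image of the
$K$-linear map
\[
\iota_V\colon V\to FV,\qquad v\mapsto 1\otimes_K v,
\]
generates $FV$ as an $H$-module.

Suppose that $K\subset H$ is a Frobenius extension, that is, $F$ is also right
adjoint to restriction. The counit of such an adjunction is a natural family of
$K$-linear maps $\tau_V\colon FV\to V$ for which
\begin{equation}\label{eq:adj}
\Hom_H(W,FV)\longrightarrow\Hom_K(W,V),\qquad g\mapsto\tau_V\,g,
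\end{equation}
is bijective. Identify $FK$ with $H$ and set $\tr=\tau_K$. Naturality for the
maps $K\to V$, $k\mapsto kv$, shows that $\tr\colon H\to K$ is a $K$-bimodule
map and that
\[
\tau_V(h\otimes_K v)=\tr(h)v.
\]

\begin{definition}
A map $\tr$ arising in this way is a \emph{Frobenius morphism}. A linear map
$t\colon H\to K$ is \emph{right colinear} if
$t(h_{(1)})\otimes h_{(2)}=\Delta(t(h))$, and \emph{left colinear} if
$h_{(1)}\otimes t(h_{(2)})=\Delta(t(h))$, for all $h\in H$.
\end{definition}

\subsection{Lax, oplax, and Frobenius monoidal structures}\label{sec:structures}

Fix a Frobenius morphism. The structures which $F$ inherits from its two
adjunctions \cite{Kel} are the unique $H$-linear maps
\[
FX\otimes FY\xrightarrow{\lax_{X,Y}}F(X\otimes Y)
\xrightarrow{\oplax_{X,Y}}FX\otimes FY,\qquad
\Bbbk\xrightarrow{\lax_0}F\Bbbk\xrightarrow{\oplax_0}\Bbbk
\]
satisfying
\begin{align}
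\tau_{X\otimes Y}\lax_{X,Y}&=\tau_X\otimes\tau_Y, &
\tau_\Bbbk\lax_0&=\id,\label{eq:lax}\\
\oplax_{X,Y}\iota_{X\otimes Y}&=\iota_X\otimes\iota_Y, &
\oplax_0\iota_\Bbbk&=\id.\label{eq:oplax}
\end{align}
Naturality, associativity, and unitality of $\lax$ follow on composing with
$\tau$. The dual axioms for $\oplax$ follow on composing with $\iota$. The
functor $F$ is \emph{Frobenius monoidal} \cite{DP} if, in addition,
\begin{align}
(\lax_{X,Y}\otimes\id_{FZ})(\id_{FX}\otimes\oplax_{Y,Z})
&=\oplax_{X\otimes Y,Z}\lax_{X,Y\otimes Z},\label{eq:F1}\\
(\id_{FX}\otimes\lax_{Y,Z})(\oplax_{X,Y}\otimes\id_{FZ})
&=\oplax_{X,Y\otimes Z}\lax_{X\otimes Y,Z}\label{eq:F2}
\end{align}
for all $K$-modules $X,Y,Z$.

\section{Frobenius extensions of Hopf algebras}\label{sec:ext}

Let $K\subset H$ be a Frobenius extension. We first show that induction commutes
with $(-)\otimes W$ and $[W,-]$ for every $H$-module $W$. We then use these two
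isomorphisms to construct a colinear Frobenius morphism.

\subsection{The tensor identity}

\begin{lemma}\label{lem:untwist}
Let $M$ be a $K$-module with a left $H$-action $\triangleright$ that commutes
with the $K$-action. Let $M'$ be the same space with the $K$-action
$k\cdot m=k_{(1)}(k_{(2)}\triangleright m)$. Then
\[
FM'\longrightarrow FM,\qquad
h\otimes_K m\mapsto h_{(1)}\otimes_K(h_{(2)}\triangleright m),
\]
is a linear bijection.
\end{lemma}

\begin{proof}
The endomorphisms $h\otimes m\mapsto h_{(1)}\otimes(h_{(2)}\triangleright m)$
and $h\otimes m\mapsto h_{(1)}\otimes(S(h_{(2)})\triangleright m)$ of
$H\otimes M$ are mutually inverse. They descend to the tensor products over $K$
because
\begin{align*}
h_{(1)}k_{(1)}\otimes_K(h_{(2)}k_{(2)}\triangleright m)
&=h_{(1)}\otimes_K\bigl(h_{(2)}\triangleright(k\cdot m)\bigr)
&&\text{in }FM,\\
h_{(1)}k_{(1)}\otimes_K\bigl(S(k_{(2)})S(h_{(2)})\triangleright m\bigr)
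&=h_{(1)}\otimes_K\bigl(S(h_{(2)})\triangleright km\bigr)
&&\text{in }FM'.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:pq}
For a $K$-module $V$ and an $H$-module $W$, the following maps are isomorphisms
of $H$-modules:
\begin{align*}
p&\colon F(V\otimes W)\to FV\otimes W, &
p\bigl(h\otimes_K(v\otimes w)\bigr)&=(h_{(1)}\otimes_K v)\otimes h_{(2)}w,\\
q&\colon F[W,V]\to[W,FV], &
q(h\otimes_K f)(w)&=h_{(1)}\otimes_K f(S(h_{(2)})w).
\end{align*}
\end{proposition}

\begin{proof}
They are the $H$-linear extensions of the $K$-linear maps $\iota_V\otimes\id_W$
and $f\mapsto\iota_Vf$. The map $p$ is the bijection of Lemma~\ref{lem:untwist}
for $M=V\otimes W$, with $K$ acting on $V$ and $H$ acting on $W$.

For $q$, take $M=\Hom_\Bbbk(W,V)$ with $(kf)(w)=kf(w)$ and
$(h\triangleright f)(w)=f(S(h)w)$. Then $M'=[W,V]$, and $q$ is the bijection of
the lemma followed by
\[
FM\longrightarrow\Hom_\Bbbk(W,FV),\qquad
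h\otimes_K f\mapsto\bigl(w\mapsto h\otimes_K f(w)\bigr).
\]
A basis $B$ of $W$ identifies this last map with the canonical map
$F(\prod_BV)\to\prod_BFV$. It is bijective since $F$, being a right adjoint,
preserves products.
\end{proof}

\subsection{Colinear Frobenius morphisms}

A Frobenius morphism is right colinear if and only if
\begin{equation}\label{eq:colinear}
(\tau_V\otimes\id_W)\,p=\tau_{V\otimes W}
\end{equation}
for all $K$-modules $V$ and $H$-modules $W$. Indeed, the two sides send
$h\otimes_K(v\otimes w)$ to $\tr(h_{(1)})v\otimes h_{(2)}w$ and
$\tr(h)_{(1)}v\otimes\tr(h)_{(2)}w$, and we may take $v=1\in K$ and $w=1\in H$.

\begin{theorem}\label{thm:colinear}
Every Frobenius extension $K\subset H$ has a right colinear Frobenius morphism
$\tr$. Moreover, there is $\Lambda\in H$ such that
\begin{equation}\label{eq:dual}
h=\Lambda_{(1)}\tr(S(\Lambda_{(2)})h)\qquad\text{for all }h\in H.
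\end{equation}
\end{theorem}

\begin{proof}
Choose any adjunction $\Res_K^H\dashv F$, and write its unit at the trivial
module as $\Bbbk\to F\Bbbk$, $1\mapsto\Lambda\otimes_K1$, with $\Lambda\in H$.
For each $K$-module $U$, the adjunction bijection
$\Hom_K(\Bbbk,U)\to\Hom_H(\Bbbk,FU)$ then reads
\[
U^K\xrightarrow{\ \sim\ }(FU)^H,\qquad u\mapsto\Lambda\otimes_Ku.
\]
Take $U=[W,V]$ and compose with the isomorphism $q$. We obtain a bijection
\begin{equation}\label{eq:Phi}
\Phi\colon\Hom_K(W,V)\xrightarrow{\ \sim\ }\Hom_H(W,FV),\qquad
\Phi(f)(w)=\Lambda_{(1)}\otimes_Kf(S(\Lambda_{(2)})w).
\end{equation}
The formula is natural in $V$ and $W$, so $\Phi$ is again an adjunction
$\Res_K^H\dashv F$. Let $\tau$ be the counit of this new adjunction and $\tr$
its Frobenius morphism. Thus $\Phi^{-1}(g)=\tau g$, and $\Phi(\tau_V)=\id_{FV}$
says that
\[
\Lambda_{(1)}\otimes_K\tau_V(S(\Lambda_{(2)})a)=a\qquad\text{for all }a\in FV.
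\]
The case $V=K$ is \eqref{eq:dual}. For $a\in FV$ and $w\in W$, we also get
\begin{align*}
p\,\Phi(\tau_V\otimes\id_W)(a\otimes w)
&=p\bigl(\Lambda_{(1)}\otimes_K
  (\tau_V(S(\Lambda_{(3)})a)\otimes S(\Lambda_{(2)})w)\bigr)\\
&=\bigl(\Lambda_{(1)}\otimes_K\tau_V(S(\Lambda_{(4)})a)\bigr)
  \otimes\Lambda_{(2)}S(\Lambda_{(3)})w
=a\otimes w.
\end{align*}
Hence $\Phi(\tau_V\otimes\id_W)=p^{-1}$. Applying $\Phi^{-1}$ gives
$\tau_V\otimes\id_W=\tau_{V\otimes W}\,p^{-1}$, which is \eqref{eq:colinear}.
\end{proof}

\begin{example}
The new adjunction can differ from the chosen one. Let $K=\Bbbk$ and let $H$ be
the group algebra of a finite group $\mathsf{G}$. For each $g\in\mathsf{G}$,
taking the coefficient of $g$ is a Frobenius morphism, and it is colinear only
for $g=1$. All these choices give $\Lambda=\sum_{x\in\mathsf{G}}x$, and the
proof returns the coefficient of $1$.
\end{example}

\subsection{Uniqueness and right integral type}

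This subsection compares our construction with \cite{FLP} and is not needed for
Theorems~\ref{thm:A} and~\ref{thm:B}. Let $\ov H=H/HK^+$, where
$K^+=\ker\varepsilon|_K$. The extension is of \emph{right integral type}
\cite{FMS} if there are $0\neq\lambda\in\ov H{}^*$, an element $\Gamma\in H$,
and an algebra map $\chi\colon K\to\Bbbk$ such that, for $h\in H$ and $k\in K$,
\[
\lambda(\ov{h_{(1)}})\,\ov{h_{(2)}}=\lambda(\ov h)\,\ov1,\qquad
\lambda(\ov{\Gamma h})=\varepsilon(h),\qquad
\lambda(\ov{kh})=\chi(k)\lambda(\ov h).
\]

\begin{corollary}\label{cor:integral}
Every Frobenius extension is of right integral type. Its right colinear
Frobenius morphism is unique up to a non-zero scalar and has the form
$\tr(h)=\lambda(\ov{h_{(1)}})h_{(2)}$ used in \cite{FLP}.
\end{corollary}

\begin{proof}
Take $\tr$ and $\Lambda$ from Theorem~\ref{thm:colinear}. As $\tr$ is a
$K$-bimodule map, $\lambda(\ov h)=\varepsilon(\tr(h))$ is well defined and
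satisfies the third condition with $\chi=\varepsilon$. Colinearity gives
$\lambda(\ov{h_{(1)}})h_{(2)}=\tr(h)\in K$, whose image in $\ov H$ is the first
condition. Applying $\varepsilon$ to \eqref{eq:dual} gives the second with
$\Gamma=S(\Lambda)$; in particular $\lambda\neq0$. If $t$ is another right
colinear Frobenius morphism, then
$t(\Lambda_{(1)})S(\Lambda_{(2)})=\varepsilon(t(\Lambda))1$, so
\eqref{eq:dual} yields
\[
t(h)=\tr\bigl(t(\Lambda_{(1)})S(\Lambda_{(2)})h\bigr)
=\varepsilon(t(\Lambda))\tr(h).\qedhere
\]
\end{proof}

\section{Frobenius monoidal induction functors}\label{sec:main}

We now prove Theorems~\ref{thm:A} and~\ref{thm:B}. Throughout, $K\subset H$ is a
Frobenius extension, $\tr$ is a right colinear Frobenius morphism, and $F$
carries the structures of Section~\ref{sec:structures}.

\subsection{The Frobenius relations}

\begin{proposition}\label{prop:Frob}
The relations \eqref{eq:F1} and \eqref{eq:F2} hold.
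\end{proposition}

\begin{proof}
We first derive two formulas. By \eqref{eq:lax} and \eqref{eq:colinear}, the
$H$-linear maps $\lax_{X,Y}p$ and $F(\id_X\otimes\tau_Y)$ from $F(X\otimes FY)$
to $F(X\otimes Y)$ have the same composite with $\tau_{X\otimes Y}$, namely
$(\id_X\otimes\tau_Y)\tau_{X\otimes FY}$. They are therefore equal, by
\eqref{eq:adj}. Since $p\,\iota_{X\otimes FY}=\iota_X\otimes\id$, this gives
\begin{equation}\label{eq:a}
\lax_{X,Y}(\iota_X\otimes\id_{FY})=\iota_{X\otimes Y}(\id_X\otimes\tau_Y).
\end{equation}
Next, $\oplax_{Y,Z}=p\,F(\id_Y\otimes\iota_Z)$ by \eqref{eq:oplax}. So
\eqref{eq:colinear} and naturality of $\tau$ give
\begin{equation}\label{eq:b}
(\tau_Y\otimes\id_{FZ})\oplax_{Y,Z}=(\id_Y\otimes\iota_Z)\,\tau_{Y\otimes Z}.
\end{equation}

As $p$ is surjective, every $H$-module of the form $FV\otimes W$ is generated by
the image of $\iota_V\otimes\id_W$. It thus suffices to check each relation
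after composing with such a map. For \eqref{eq:F1}, using \eqref{eq:a},
\eqref{eq:b}, \eqref{eq:oplax}, and \eqref{eq:a} in turn,
\begin{align*}
(\lax_{X,Y}\otimes\id)(\id\otimes\oplax_{Y,Z})(\iota_X\otimes\id)
&=(\iota_{X\otimes Y}\otimes\id)
  \bigl(\id_X\otimes(\tau_Y\otimes\id)\oplax_{Y,Z}\bigr)\\
&=(\iota_{X\otimes Y}\otimes\iota_Z)(\id_X\otimes\tau_{Y\otimes Z})\\
&=\oplax_{X\otimes Y,Z}\lax_{X,Y\otimes Z}(\iota_X\otimes\id).
\end{align*}
For \eqref{eq:F2}, using only \eqref{eq:oplax} and \eqref{eq:a},
\begin{align*}
(\id\otimes\lax_{Y,Z})(\oplax_{X,Y}\otimes\id)(\iota_{X\otimes Y}\otimes\id)
&=\iota_X\otimes\lax_{Y,Z}(\iota_Y\otimes\id)\\
&=(\iota_X\otimes\iota_{Y\otimes Z})(\id_{X\otimes Y}\otimes\tau_Z)\\
&=\oplax_{X,Y\otimes Z}\lax_{X\otimes Y,Z}(\iota_{X\otimes Y}\otimes\id).
\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
For every Frobenius extension $K\subset H$, the functor $\Ind_K^H$ is Frobenius
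monoidal and preserves finite-dimensional modules.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:Frob} to the Frobenius morphism of
Theorem~\ref{thm:colinear}. By \eqref{eq:dual}, $H$ is finitely generated as a
right $K$-module, which gives the second claim.
\end{proof}

\subsection{Yetter--Drinfeld modules}

For an $H$-module $W$, let $H$ act on $H\otimes W$ by
\[
h\bullet(g\otimes w)=h_{(1)}gS(h_{(3)})\otimes h_{(2)}w.
\]
A \emph{Yetter--Drinfeld module} is an $H$-module $W$ with a left coaction
$\delta(w)=w^{(-1)}\otimes w^{(0)}$ that is $H$-linear for $\bullet$. These
modules form a braided monoidal category $\lYD{H}$, with the usual tensor
product of modules and comodules and with braiding
$\Psi(w\otimes w')=w^{(-1)}w'\otimes w^{(0)}$. We regard $K$-comodules as
$H$-comodules through the inclusion.

For $V\in\lYD{K}$, the $K$-linear map
$(\id\otimes\iota_V)\delta\colon V\to H\otimes FV$ extends to the $H$-linear map
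\[
\delta\colon FV\to H\otimes FV,\qquad
\delta(h\otimes_Kv)=h_{(1)}v^{(-1)}S(h_{(3)})\otimes(h_{(2)}\otimes_Kv^{(0)}).
\]
The comodule axioms follow from those of $V$ by substitution. This defines the
functor $\cZ(F)\colon\lYD{K}\to\lYD{H}$ considered in \cite{FLP}. By
construction, $\iota_V$ is colinear.

\begin{proposition}\label{prop:YD}
If $\tr$ is also left colinear, then $\cZ(F)$ is a braided Frobenius monoidal
functor.
\end{proposition}

\begin{proof}
The two colinearity conditions give
$h_{(1)}\otimes\tr(h_{(2)})\otimes h_{(3)}=(\id\otimes\Delta)\Delta(\tr(h))$.
Hence $\tau_V$ is colinear:
\[
(\id\otimes\tau_V)\delta(h\otimes_Kv)
=h_{(1)}v^{(-1)}S(h_{(3)})\otimes\tr(h_{(2)})v^{(0)}=\delta(\tr(h)v).
\]

An $H$-linear map $g$ between Yetter--Drinfeld modules is colinear once it is
colinear on a generating subcomodule, because $\delta g$ and
$(\id\otimes g)\delta$ are both $H$-linear. By \eqref{eq:oplax} and
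\eqref{eq:a}, it follows that $\oplax$, $\oplax_0$, and $\lax$ are colinear.

To treat $\lax_0$, consider the algebra $A=F\Bbbk$ with product
$\lax_{\Bbbk,\Bbbk}$ and unit $e=\lax_0(1)$. The product is colinear, so
$\delta(a)\delta(e)=\delta(a)$ in the algebra $H\otimes A$ for all $a\in A$.
Since $1\otimes e=(S(e^{(-1)})\otimes e)\,\delta(e^{(0)})$, we obtain
$\delta(e)=(1\otimes e)\delta(e)=1\otimes e$. Thus $\lax_0$ is colinear too, and
$\cZ(F)$ is Frobenius monoidal by Proposition~\ref{prop:Frob}.

Finally, $\iota$ and $\tau$ are $K$-linear and colinear, and the coactions of
objects of $\lYD{K}$ have coefficients in $K$. Therefore
$\Psi(\iota\otimes\iota)=(\iota\otimes\iota)\Psi$ and
$(\tau\otimes\tau)\Psi=\Psi(\tau\otimes\tau)$. By \eqref{eq:oplax} and
\eqref{eq:lax}, these are the braiding conditions
\[
\Psi\oplax=\oplax F(\Psi),\qquad \lax\Psi=F(\Psi)\lax,
\]
composed with $\iota$ and $\tau$, respectively. All four composites in the
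display are $H$-linear, so both conditions hold.
\end{proof}

\subsection{Unimodular duals}

A functional $\lambda\in K^*$ is a \emph{right integral} if
$\lambda(k_{(1)})k_{(2)}=\lambda(k)1$, and a \emph{left integral} if
$k_{(1)}\lambda(k_{(2)})=\lambda(k)1$, for all $k\in K$. We call $K^*$
\emph{unimodular} if the two notions agree, and similarly for $H^*$. The
Larson--Sweedler theorem \cite{LS} states that a finite-dimensional Hopf algebra
$K$ has a right integral $\lambda\in K^*$ for which the bilinear form
$(x,k)\mapsto\lambda(xk)$ is non-degenerate.

\begin{theorem}\label{thm:YD}
Let $H$ be finite-dimensional and let $K^*$ and $H^*$ be unimodular. Then $\tr$
is left colinear, and $\cZ(\Ind_K^H)$ is a braided Frobenius monoidal functor.
\end{theorem}

\begin{proof}
Choose $\lambda\in K^*$ as above. Right colinearity of $\tr$ shows that
$\lambda\circ\tr\in H^*$ is a right integral. By unimodularity, $\lambda$ and
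$\lambda\circ\tr$ are left integrals as well. Consequently,
\[
D(h)=h_{(1)}\otimes\tr(h_{(2)})-\Delta(\tr(h))\in H\otimes K
\]
satisfies $(\id\otimes\lambda)D(h)=0$ for all $h\in H$. For $k\in K$, we have
$D(hk)=D(h)\Delta(k)$ and
$1\otimes k=\Delta(k_{(2)})(S^{-1}(k_{(1)})\otimes1)$. Hence
\[
(\id\otimes\lambda)\bigl(D(h)(1\otimes k)\bigr)
=\bigl((\id\otimes\lambda)D(hk_{(2)})\bigr)S^{-1}(k_{(1)})=0.
\]
Non-degeneracy forces $D(h)=0$. So $\tr$ is left colinear, and
Proposition~\ref{prop:YD} applies.
\end{proof}

\begin{thebibliography}{FLP25}

\bibitem[Bal17]{Bal}
A.~Balan, \emph{On Hopf adjunctions, Hopf monads and Frobenius-type properties},
Appl. Categ. Structures \textbf{25} (2017), 747--774.

\bibitem[DP08]{DP}
B.~Day and C.~Pastro, \emph{Note on Frobenius monoidal functors},
New York J. Math. \textbf{14} (2008), 733--742.

\bibitem[FHM03]{FHM}
H.~Fausk, P.~Hu, and J.~P.~May, \emph{Isomorphisms between left and right
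adjoints}, Theory Appl. Categ. \textbf{11} (2003), 107--131.

\bibitem[FLP24]{FLP}
J.~Flake, R.~Laugwitz, and S.~Posur, \emph{Frobenius monoidal functors induced
by Frobenius extensions of Hopf algebras}, arXiv:2412.15056, version dated
March 30, 2026.

\bibitem[FLP25]{FLP3}
J.~Flake, R.~Laugwitz, and S.~Posur, \emph{Frobenius monoidal functors from
ambiadjunctions and their lifts to Drinfeld centers},
Adv. Math. \textbf{475} (2025), Paper No. 110344.

\bibitem[FMS97]{FMS}
D.~Fischman, S.~Montgomery, and H.-J.~Schneider, \emph{Frobenius extensions of
subalgebras of Hopf algebras}, Trans. Amer. Math. Soc. \textbf{349} (1997),
4857--4895.

\bibitem[Hig54]{Hig}
D.~G.~Higman, \emph{Modules with a group of operators},
Duke Math. J. \textbf{21} (1954), 369--376.

\bibitem[JY26]{JY}
D.~Jaklitsch and H.~Yadav, \emph{$\otimes$-Frobenius functors and exact module
categories}, Int. Math. Res. Not. IMRN (2026), no.~8, Paper No. rnag065;
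arXiv:2501.16978.

\bibitem[Kad17]{Kad}
L.~Kadison, \emph{An in-depth look at quotient modules}, arXiv:1705.06613.

\bibitem[Kel74]{Kel}
G.~M.~Kelly, \emph{Doctrinal adjunction}, Category Seminar (Sydney, 1972/1973),
Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem[LS69]{LS}
R.~G.~Larson and M.~E.~Sweedler, \emph{An associative orthogonal bilinear form
for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem[Sch92]{Sch}
H.-J.~Schneider, \emph{Normal basis and transitivity of crossed products for
Hopf algebras}, J. Algebra \textbf{152} (1992), 289--312.

\bibitem[Shi17]{Shi}
K.~Shimizu, \emph{The relative modular object and Frobenius extensions of finite
Hopf algebras}, J. Algebra \textbf{471} (2017), 75--112.

\bibitem[Yad24]{Yad}
H.~Yadav, \emph{Frobenius monoidal functors from (co)Hopf adjunctions},
Proc. Amer. Math. Soc. \textbf{152} (2024), 471--487.

\end{thebibliography}

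\end{document}
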